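# A short proof of the holographic uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a plane wave be added to a radiation solution of the Helmholtz equation in an exterior region of $\mathbb R^3$. R.G. Novikov proved that the intensity of the sum on an interval of a ray determines the radiation solution on the whole ray, provided that the ray does not point in the direction of the plane wave. We give a simpler proof of this theorem. By the identity theorem, the one given hologram determines four holograms with constant references $\pm1,\pm i$, and the polarization identity recovers the solution from these. The proof involves no asymptotic formulas and no induction.

## 1. Introduction

Let $\mathcal U\subset\mathbb R^3$ be the open connected exterior of a closed bounded regular surface. This note concerns the Helmholtz equation

$$\Delta\psi+\kappa^2\psi=0\quad\text{in }\mathcal U,\qquad \kappa>0. \tag{1.1}$$

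The known reference wave is the plane wave

$$\psi_0(x)=e^{ik\cdot x},\qquad k\in\mathbb R^3,\quad |k|=\kappa. \tag{1.2}$$

The unknown is a *radiation solution*, that is, a complex-valued solution $\psi_1\in C^2(\mathcal U)$ of (1.1) such that

$$\frac{\partial\psi_1}{\partial|x|}-i\kappa\psi_1=o(|x|^{-1})\quad\text{as }|x|\to\infty,\ \text{uniformly in }x/|x|. \tag{1.3}$$

The intensity $|\psi_0+\psi_1|^2$, also called the hologram, is measured on a part of a ray

$$L=\{x_0+s\theta:\ s>0\},\qquad x_0,\theta\in\mathbb R^3,\quad|\theta|=1, \tag{1.4}$$

or on a part of a plane.

The problem of finding $\psi_1$ from a hologram goes back to Gabor [G]. Uniqueness for rays and planes was established by Novikov [N3]. For later developments see [NN] (two dimensions), [N4] (passive imaging), [NS] (approximate recovery on a plane) and [CX] (biharmonic waves).

Our purpose is to simplify the proof of the results of [N3], with no additional hypotheses. These results are stated in Section 2, where we also compare the proofs. Section 3 lists the three textbook facts that we use, and Section 4 contains the proof.

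## 2. Main results

Throughout, $k$ is fixed, $\psi_0$ is given by (1.2), and $\psi_1$ is a radiation solution in $\mathcal U$.

**Theorem 2.1** ([N3]). *Suppose that the ray $L$ in (1.4) lies in $\mathcal U$ and that $\theta\ne k/|k|$. Then the values of $|\psi_0+\psi_1|^2$ on any non-empty open interval $\Lambda$ of $L$ determine $\psi_1$ on all of $L$.*

The result for planes is a consequence.

**Theorem 2.2** ([N3]). *Suppose that a two-dimensional plane $X$ lies in $\mathcal U$. Then the values of $|\psi_0+\psi_1|^2$ on any non-empty relatively open subset of $X$ determine $\psi_1$ on all of $X$.*

The deduction is the same as in [N3]. The intensity is real-analytic on $X$, so it is known on all of $X$. Every point of $X$ lies on a ray in $X$ with direction other than $k/|k|$, and Theorem 2.1 applies to this ray.

The simplest earlier proof of Theorem 2.1 known to us is the one in Section 4 and the Appendix of the 2023 preprint of [N3]; its scheme is used again in [N4]. It moves the origin to the line containing $L$ and writes $\psi_1$ as an Atkinson–Wilcox series [A], [W]. The first coefficient is found from the asymptotic two-point formula of [N1]. The others are found by induction: one subtracts the intensity corresponding to a partial sum, rescales, estimates the remainder, and applies the two-point formula again. An alternative to this induction is to use the recurrent multipoint formulas of [N2].

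The proof below computes no coefficients, so the two-point formula, the induction and the remainder estimates are not needed. In particular, the quadratic term $|\psi_1|^2$ cancels exactly and never has to be estimated. All rays are treated at once.

The following ingredients come from earlier work.

- Lemma 4.1 is the Atkinson–Wilcox theorem along a single ray. The earlier proof quotes this theorem. We include the short classical argument from Green's formula to keep the note self-contained.
- Sampling the intensity at points one fringe period apart occurs in [N1] and in [CX, proof of Theorem 3.1]. There it serves to obtain the far-field pattern as a limit.
- The polarization identity (4.7) is the four-step formula of phase-shifting holography; see [YZ]. Reading phase-shifted intensities off a single fringe pattern is a familiar approximate method in optics; see [Ku].

What we add is the observation that, by the identity theorem at $s=\infty$, each such periodic sample determines an entire phase-shifted hologram *exactly*.

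**Remark 2.1.** The hypothesis $\theta\ne k/|k|$ cannot be dropped. Take $\mathcal U=\{|x|>1\}$, $\theta=k/|k|$ and $x_0=2\theta$. The two radiation solutions $\pm i e^{i\kappa|x|}/|x|$ then give the same intensity $1+|x|^{-2}$ on $L$.

## 3. Preliminaries

A complex-valued function $f$ is called real-analytic if its real and imaginary parts are. In this case $|f|^2$ is real-analytic too.

**(a) Identity theorem.** A real-analytic function on an open interval is determined by its values on any subset having an accumulation point in that interval.

**(b) Analyticity of solutions** ([CK, Theorem 2.2]). Every $C^2$ solution of (1.1) is real-analytic in $\mathcal U$.

**(c) Green's formula** ([CK, Theorem 2.5]). Let $\psi_1$ be a radiation solution, and let $r>0$ be so large that $\{x:|x-x_0|\ge r\}\subset\mathcal U$. Then, for $|y|>r$,

$$\psi_1(x_0+y)=\int_{|z|=r}\Big(\psi_1(x_0+z)\,\partial_\nu\Phi(y,z)-\Phi(y,z)\,\partial_\nu\psi_1(x_0+z)\Big)\,d\sigma(z), \tag{3.1}$$

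where $\Phi(y,z)=\dfrac{e^{i\kappa|y-z|}}{4\pi|y-z|}$ and $\partial_\nu=\dfrac zr\cdot\nabla_z$.

## 4. Proof of Theorem 2.1

Finding $\psi_1$ on $L$ is the same as finding the function $\varphi$ on $(0,\infty)$ defined by

$$\psi_1(x_0+s\theta)=e^{i\kappa s}\varphi(1/s),\qquad s>0. \tag{4.1}$$

### 4.1. Analyticity at infinity

**Lemma 4.1.** *The function $\varphi$ extends real-analytically to $(-\varepsilon,\infty)$ for some $\varepsilon>0$.*

*Proof.* By (b), $\varphi$ is real-analytic on $(0,\infty)$. Take $r$ as in (c) and put $\varepsilon=1/(6r)$. For $0<t<\varepsilon$ and $z\in\mathbb R^3$ with $|z|<2r$, we have $|\theta/t-z|=\rho/t$, where $\rho=\sqrt{1-2t\,\theta\cdot z+t^2|z|^2}$. Since $\rho-1=(\rho^2-1)/(\rho+1)$,

$$e^{-i\kappa/t}\,\Phi(\theta/t,z)=\frac{t}{4\pi\rho}\exp\Big(i\kappa\,\frac{t|z|^2-2\,\theta\cdot z}{\rho+1}\Big). \tag{4.2}$$

For complex $t$ with $|t|<\varepsilon$, the radicand differs from $1$ by less than $\frac23+\frac19<1$, so its principal root satisfies $\operatorname{Re}\rho>0$. Hence the right side of (4.2) and its $z$-derivatives are continuous in $(t,z)$ and holomorphic in $t$ on this disc. Multiplying (3.1) at $y=\theta/t$ by $e^{-i\kappa/t}$ therefore represents $\varphi(t)$, $0<t<\varepsilon$, by an integral that is holomorphic for $|t|<\varepsilon$. $\square$

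### 4.2. Four holograms from one

Put $\alpha=\kappa-k\cdot\theta$. Since $\theta\neq k/|k|$, we have $\alpha>0$. By (1.2) and (4.1), the intensity at the point $x_0+s\theta$ is

$$I(s)=\big|e^{i(k\cdot x_0-\alpha s)}+\varphi(1/s)\big|^2. \tag{4.3}$$

This function is real-analytic for $s>0$. By (a), the data on $\Lambda$ determine it for all $s>0$.

For $\zeta\in\{1,-1,i,-i\}$, let

$$H_\zeta(t)=|\zeta+\varphi(t)|^2. \tag{4.4}$$

By Lemma 4.1, $H_\zeta$ is real-analytic on $(-\varepsilon,\infty)$. The exponential in (4.3) equals $\zeta$ at the points

$$s_n=(k\cdot x_0-\arg\zeta+2\pi n)/\alpha, \tag{4.5}$$

which do not depend on $\psi_1$ and are positive for all large integers $n$. For these $n$,

$$H_\zeta(1/s_n)=I(s_n). \tag{4.6}$$

The points $1/s_n$ accumulate at $0\in(-\varepsilon,\infty)$. By (a), $I$ therefore determines each of the four functions $H_\zeta$.

Finally, $H_\zeta=1+|\varphi|^2+2\operatorname{Re}(\bar\zeta\varphi)$, and so

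$$4\varphi=(H_1-H_{-1})+i\,(H_i-H_{-i}). \tag{4.7}$$

Thus the intensity on $\Lambda$ determines $\varphi$, and hence $\psi_1$ on $L$ by (4.1). Theorem 2.1 is proved. $\square$
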